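\documentclass[12pt,leqno,fleqn]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{\underline{d}}
\newcommand{\ud}{\overline{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{section}
\allowdisplaybreaks
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\title[Hardy inequalities and vanishing traces]{Hardy inequalities in Triebel--Lizorkin spaces: when does a vanishing trace suffice?}
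\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the closed sets $S\subset\R^n$ for which a Hardy inequality holds for all functions in $F^s_{pq}(\R^n)$ whose trace on $S$ vanishes, nothing being assumed about the derivatives. For Ahlfors regular sets of any dimension, and for all closed sets if $p>n-1$, the criterion asks how well $S$ can be covered by hypersurfaces of a given Besov class. The inequality holds for every $s>(n-d)/p$ if and only if $S$ is uniformly non-flat and has lower dimension at least $d$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is concerned with the inequality
\begin{equation}\label{hardy}
\bigg(\int_{\R^n}\frac{|f(x)|^p}{\dist(x,S)^{sp}}\,dx\bigg)^{1/p}\lesssim\|f\|_{F^s_{pq}(\R^n)},\qquad \Tr_Sf=0,
\end{equation}
where $S\subset\R^n$ is closed, $n\ge2$, $s>0$, $1<p<\infty$ and $1\le q\le\infty$. Only $f$ itself is required to vanish on $S$, however large $s$ may be. Ihnatsyeva and V\"ah\"akangas \cite{IV1} proved \eqref{hardy} when $S$ is a $d$-set with $n-1<d<n$ and $s>(n-d)/p$. In \cite{IV2} they treated sets of Aikawa dimension less than $n-sp$, where the trace plays no role. They also suggested there that uniform fatness might replace regularity in their first result.

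Hardy inequalities have mostly been studied for functions supported away from $S$. Uniform fatness is then sufficient, see \cite{Lewis,W1} and, for fractional smoothness, \cite{EHV,IMV}. Sets with both thick and thin parts are considered in \cite{KZ,Le}. Sufficient conditions of higher order involving polynomial capacities appear in \cite{W2}, and inequalities with a capacitary distance in \cite{CF}. In this setting the inequalities of order $s\le1$ are stable under small changes of the exponents \cite{KZ,EK}.

Inequality \eqref{hardy} is of a different nature, since for large $s$ it forces derivatives of $f$ to vanish on $S$. It fails for a hyperplane when $s\ge1+1/p$, so fatness is not enough. On the other hand, Filonov \cite{Fi} and Costabel \cite{Co} constructed $C^1$ boundaries on which a zero trace does imply a zero gradient. To our knowledge, no description of the sets that admit \eqref{hardy} has been given, even among $d$-sets.

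We give such a description. Theorem \ref{general} applies to every closed set and all exponents. It reduces \eqref{hardy} to a capacitary test on polynomials, and shows that the validity of \eqref{hardy} does not depend on $q$.

Our main result, Theorem \ref{main}, replaces polynomials by hypersurfaces. For a magnified copy $E$ of $S$, let $\kappa_0(E)$ be the $(s,p)$-capacity of $E\cap B(0,2)$. For $m\ge1$, let $\kappa_m(E)$ measure, in $(s-m,p)$-capacity, how much of this set is missed by the best Lipschitz graph of class $B^{1+s-m-1/p}_{pp}$. Then \eqref{hardy} holds if and only if
\[
\sup_E\int_{B(0,1)}\frac{dy}{\dist(y,E)^{(s-m)p}+\kappa_m(E)}<\infty\qquad\text{for all integers }0\le m<s.
\]
This is true whenever the upper and lower Assouad dimensions of $S$ differ by less than $p$. It is also true for all closed sets when $p>n-1$, and so it settles the planar case. Example \ref{cone} shows that the bound $p$ cannot be increased.

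Two consequences bear directly on the theorem of \cite{IV1}. By Theorem \ref{range}, a closed set admits \eqref{hardy} for all $s>(n-d)/p$ if and only if it is uniformly non-flat and has lower dimension at least $d$. Theorem \ref{dsets} decides each single exponent for each $d$-set with $0<d<n$. Once $s-(n-d)/p\ge1$, the answer is periodic in $s$. For the graph of a Weierstrass function of class $C^{1,\alpha}$ and $s\ge1+1/p$, it says that \eqref{hardy} holds exactly when the fractional part of $s-1/p$ is at least $\alpha$. In particular, \eqref{hardy} is not self-improving.

\smallskip
The paper is arranged as follows. Notation, function spaces and dimensions are discussed in \S\ref{prelim}. We treat arbitrary closed sets in \S\ref{s.general} and prove the main theorem in \S\ref{s.main}. Its two consequences are derived in \S\ref{s.range} and \S\ref{s.dsets}. Examples and an application to extension by zero are given in \S\ref{s.appl}.

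\section{Preliminaries}\label{prelim}

\subsection{Notation and auxiliary results}

The parameters $n,s,p,q$ are as above, $S\neq\emptyset$ is closed, and functions are real valued. We write $\delta_A=\dist(\cdot,A)$ for the Euclidean distance, $B_r=B(0,r)$, and $0/0=0$. We also put
\[
f_{x,r}(y)=f(x+ry),\qquad A_{x,r}=(A-x)/r.
\]
Implied constants may depend on $S$ and on the exponents, but not on functions, points or scales.

Fix $\psi\in C_0^\infty(B_6)$ with $\psi=1$ on $B_5$, and let $\psi_0=\psi(4\,\cdot)$. Fix an integer $K>s+1$ and, for smooth $h$ and $j\ge0$, define the function
\[
|h|_j=\max_{0\le k\le K}2^{-jk}|\nabla^kh|.
\]
Then $|gh|_j\lesssim|g|_j|h|_j$. For a set $A$ we choose a smooth function $0\le\zeta_j^A\le1$ with $|\zeta^A_j|_j\lesssim1$, which equals $1$ on $\{\delta_A\le2^{-j-1}\}$ and is supported in $\{\delta_A<2^{-j}\}$. We let $\zeta_j^\emptyset=0$.

By duality and the boundedness of the maximal operator $\mathcal M$ on $L^{p'}$,
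\begin{equation}\label{dual}
\Big\|\sum_j\fint_{B(\cdot,r_j)}b_j\Big\|_p\lesssim\Big\|\sum_jb_j\Big\|_p\qquad\text{for all }b_j\ge0,\ r_j>0.
\end{equation}

Let $1<u<p$. In each proof, $u$ is taken sufficiently close to $p$. We call a non-negative $w\in L^p$ \emph{regular} if
\[
\Big(\fint_Bw^u\Big)^{1/u}\lesssim\operatorname*{ess\,inf}_Bw\qquad\text{for all balls }B.
\]
By \cite{CR}, every $w\in L^p$ is dominated by a regular function of comparable norm, namely $(\mathcal M|w|^v)^{1/v}$ with $u<v<p$. Put $w_j(x)=\fint_{B(x,2^{-j})}w$. For regular $w$ and $|y-z|\lesssim2^{-j}$ we use without comment that
\[
w_j(y)\simeq w_j(z)\simeq w_{j+1}(z),\qquad w_j(y)\lesssim w_i(z)\ \ (i\ge j),\qquad w_j(y)\lesssim w(z)\ \text{ a.e.}
\]
For $0<\eps<1$, let $V_j(\eps)$ be the set of $x$ such that $B(x,2^{-j}/\eps)$ meets both $S$ and $\{\delta_S\ge\eps2^{-j}\}$. Part (c) below is a variant of the reverse H\"older inequality for porous sets used in \cite{IV1}.

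\begin{lemma}\label{regular}
Let $w$ be regular, $j\ge J\ge0$ and $r=2^{-J}$.
\begin{itemize}
\item[(a)] $\big(\fint_{B(x,6r)}w_j^p\big)^{1/p}\lesssim2^{(j-J)n(1/u-1/p)}w_J(x)$.
\item[(b)] If $\nu$ is a probability measure on $\overline B(x,r)$ with $\nu(B(z,\rho))\lesssim(\rho/r)^a$ for all balls, then $\int w_j\,d\nu\lesssim2^{(j-J)(n-a)/u}w_J(x)$.
\item[(c)] $\big\|\sum_{i\ge0}w_i\chi_{V_i(\eps)}\big\|_p\le C_\eps\|w\|_p$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $w_j^u\le(w^u)_j$. Hence $w_j\lesssim2^{(j-J)n/u}w_J(x)$ on $B(x,6r)$, and $\fint_{B(x,6r)}w_j^u\lesssim w_J(x)^u$. These two estimates give (a). Part (b) follows from
\[
\int w_j^u\,d\nu\lesssim2^{jn}\int_{B(x,2r)}w(y)^u\,\nu(B(y,2^{-j}))\,dy\lesssim2^{(j-J)(n-a)}w_J(x)^u.
\]
For (c), let $U_i=\{\eps2^{-i-1}<\delta_S<\eps2^{1-i}\}$. If $x\in V_i(\eps)$, then $U_i$ fills a fixed proportion of $B=B(x,2^{1-i}/\eps)$, so that $w_i(x)\le C_\eps\fint_Bw\chi_{U_i}$. Since $\sum\chi_{U_i}\le2$, it remains to apply \eqref{dual}.
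\end{proof}

\subsection{Function spaces and capacities}

Let $0<\tau<K$, and let $\mathcal E(f,B)$ be the infimum of $\fint_B|f-P|$ over polynomials of degree less than $K$. A norm of $F^\tau_{pq}=F^\tau_{pq}(\R^n)$ is
\begin{equation}\label{norm}
\|f\|_p+\Big\|\,\big\|\{2^{i\tau}\mathcal E(f,B(\cdot,2^{-i}))\}_{i\ge0}\big\|_{\ell^q}\Big\|_p,
\end{equation}
and $B^\tau_{pp}=F^\tau_{pp}$. We refer to \cite{T89,T2} for this, and for the standard facts on embeddings, derivatives and smooth multipliers. We also recall that $\|f(\cdot/r)\|_{F^\tau_{pq}}\lesssim r^{n/p-\tau}\|f\|_{F^\tau_{pq}}$ for $r\le1$.

Fix $\eta\in C_0^\infty(B_{1/10})$ with integral one and vanishing moments of orders $1,\dots,K$. Put $\Phi_jf=2^{jn}\eta(2^j\cdot)*f$, $\Delta_0=\Phi_0$ and $\Delta_j=\Phi_j-\Phi_{j-1}$. In every dimension,
\begin{gather}
\Big\|\,\big\|\{2^{j\tau}\sup_{B(\cdot,2^{-j})}|\Delta_jf|_j\}_{j\ge0}\big\|_{\ell^q}\Big\|_p\lesssim\|f\|_{F^\tau_{pq}},\label{analysis}\\
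\Big\|\sum_{j\ge0}h_j\Big\|_{F^\tau_{pq}}\lesssim\Big\|\,\big\|\{2^{j\tau}|h_j|_j\}_{j\ge0}\big\|_{\ell^q}\Big\|_p.\label{synthesis}
\end{gather}
Here \eqref{analysis} is the Peetre maximal estimate for local means \cite{Ry}. To obtain \eqref{synthesis}, note that $\mathcal E(h_j,B)\lesssim\min\{1,2^{(j-i)K}\}\fint_B|h_j|_j$ if $B$ has radius $2^{-i}$. Then use the Fefferman--Stein inequality if $q>1$, and \eqref{dual} if $q=1$.

A \emph{majorant} of $f\in F^\tau_{pq}$ is a regular function $w$ with $\|w\|_p\lesssim\|f\|_{F^\tau_{pq}}$ that dominates the $\ell^q$-norm in \eqref{analysis}. In particular, $|\Delta_jf|_j\le2^{-j\tau}w_j$.

The Bessel capacity is $C_{\tau,p}(A)=\inf\{\|w\|_p^p:w\ge0,\ G_\tau*w\ge1\text{ on }A\}$, where $G_\tau$ is the Bessel kernel. For regular $w$, the size estimates for $G_\tau$ give
\[
G_\tau*w\simeq\sum_{j\ge0}2^{-j\tau}w_j.
\]
We need the following facts from \cite[\S2.3, \S3.3, \S5.1]{AH}. The capacity is outer regular and increases with $\tau$. Points have positive capacity if $\tau p>n$, and otherwise sets of finite $\HH^{n-\tau p}$ measure have capacity zero. If $A$ lies in a fixed ball and $\kappa>C_{\tau,p}(A)$, then there is $v$ with
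\begin{equation}\label{trunc}
0\le v\le1,\qquad v=1\text{ near }A,\qquad\|v\|^p_{F^\tau_{p2}}\lesssim\kappa.
\end{equation}
We write $\tau$-q.e.\ for ``outside a set of $C_{\tau,p}$-capacity zero''. We put $\bar f(x)=\lim_{r\to0}\fint_{B(x,r)}f$ where the limit exists.

\begin{lemma}\label{local}
Let $f\in F^\tau_{pq}$ have majorant $w$, and let $r=2^{-J}$, $J\ge0$.
\begin{itemize}
\item[(a)] For every $x$ there is a polynomial $P$ of degree at most $[\tau]$ such that $g=\psi(P-f_{x,r})$ satisfies, for any fixed $0<\tau'<\tau$,
\[
\|g\|^p_{F^\tau_{pq}}\lesssim r^{\tau p}\fint_{B(x,6r)}w^p,\qquad\|g\|_{F^{\tau'}_{p1}}\lesssim r^\tau w_J(x).
\]
\item[(b)] Let $m\in\{0,1\}$ and $m<\tau$. For $(\tau-m)$-q.e.\ $x$, the Taylor polynomials of degree $m$ of the functions $\Delta_jf$ at $x$ sum to a polynomial $L$, and $\|\psi(f-L)_{x,r}\|_{F^\tau_{pq}}=o(r^m)$ as $J\to\infty$.
\end{itemize}
\end{lemma}

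\begin{proof}
(a) Let $P$ be the Taylor polynomial of degree $[\tau]$ of $(\Phi_Jf)_{x,r}$ at the origin. Then $g=\sum_{i\ge0}h_i$, where $h_i=-\psi(\Delta_{J+i}f)_{x,r}$ for $i\ge1$, and $h_0=\psi(P-(\Phi_Jf)_{x,r})$ satisfies
\[
|h_0|_0\lesssim\sum_{j\le J}2^{(j-J)([\tau]+1)}2^{-j\tau}w_j(x)\lesssim r^\tau w_J(x).
\]
The first estimate follows from \eqref{synthesis}. The second follows from \eqref{synthesis} and Lemma \ref{regular}(a), provided that $n(1/u-1/p)<\tau-\tau'$.

(b) Put $b_j=2^{-j(\tau-m)}w_j(x)$. For $(\tau-m)$-q.e.\ $x$ we have $\sum b_j<\infty$ and $r^{(\tau-m)p}\fint_{B(x,6r)}w^p\to0$. Indeed, the latter holds everywhere if $(\tau-m)p\ge n$, and $\HH^{n-(\tau-m)p}$-a.e.\ otherwise. At such $x$, part (a) gives $\|g\|_{F^\tau_{pq}}=o(r^m)$. Moreover, the coefficients of $P-L_{x,r}$ are bounded by a multiple of
\[
r^m\Big(\sum_{j\le J}2^{j-J}b_j+\sum_{j>J}b_j\Big)=o(r^m).\qedhere
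\]
\end{proof}

In (b), $x$ is a Lebesgue point of $f$ with $\bar f(x)=L(x)$. If $m=1$, it is also a Lebesgue point of $\nabla f$ with value $\nabla L$. Thus $\bar f=\sum\Delta_jf$ and $|\bar f|\lesssim G_\tau*w$ hold $\tau$-q.e., whence
\begin{equation}\label{weak}
C_{\tau,p}(\{|\bar f|\ge\lambda\})\lesssim\lambda^{-p}\|f\|^p_{F^\tau_{p\infty}}.
\end{equation}
For $f\in F^s_{pq}$, the condition $\Tr_Sf=0$ means that $\bar f=0$ $s$-q.e.\ on $S$.

\subsection{Magnifications, dimensions and $d$-sets}\label{s.dim}

The \emph{magnifications} of $S$ form the family
\[
\ZZ=\{S_{x,r}:x\in S,\ 0<r\le1\}.
\]
We write $E_i\to T$ if $\delta_{E_i}\to\delta_T$ locally uniformly. The closure $\overline\ZZ$ of $\ZZ$ among closed sets is compact, and it contains all magnifications of its members. By scaling, if \eqref{hardy} holds for $S$, then it holds uniformly for all $E\in\ZZ$.

For $\mathcal F\subset\overline\ZZ$, let $\ld(\mathcal F)$ be the supremum of the numbers $a\ge0$ with the following property: there is $C$ such that, for each $E\in\mathcal F$, the set $E\cap\overline B_1$ carries a probability measure with $\nu(B(z,\rho))\le C\rho^a$ for all balls. Put $\ld=\ld(\ZZ)$. Taking weak limits shows that $\ld=\ld(\overline\ZZ)$. Let $\ud$ be the infimum of the numbers $a$ such that
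\[
|B_2\cap\{\delta_E<\rho\}|\lesssim\rho^{n-a}\qquad\text{for all }\rho\le1\text{ and }E\in\ZZ,
\]
and hence for all $E\in\overline\ZZ$. The numbers $\ld$ and $\ud$ are the lower and upper Assouad dimensions of $S$ at scales below one, cf.\ \cite{KLV}.

We call $S$ \emph{$\tau$-thick} if $n-\tau p<\ld$. In this case, let $E\in\ZZ$, $x\in E$ and $J\ge0$. By Lemma \ref{regular}(b), the set $E\cap\overline B(x,2^{-J})$ carries a probability measure $\nu$, called a \emph{Frostman measure}, such that for all regular $w$
\begin{equation}\label{frostman}
\begin{split}
&\sum_{j\ge J}2^{-j\tau}\int w_j\,d\nu\lesssim2^{-J\tau}w_J(x),\\
&\int G_\tau*w\,d\nu\lesssim\sum_{j\le J}2^{-j\tau}w_j(x).
\end{split}
\end{equation}
Consequently
\begin{equation}\label{trace}
\nu(A)^p\le C_J\,C_{\tau,p}(A),\qquad\int|\bar f|\,d\nu\le C_J\|f\|_{F^\tau_{p\infty}}.
\end{equation}
Thickness also gives $|B_1\cap\{\delta_E<\rho\}|\gtrsim\rho^{n-a}$ for some $a>n-\tau p$ and all $\rho\le1$. Therefore
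\begin{equation}\label{blow}
\inf_{E\in\ZZ}\int_{B_1}\frac{dy}{\delta_E^{\tau p}+\kappa}\to\infty\qquad\text{as }\kappa\to0.
\end{equation}

The set $S$ is a \emph{$d$-set} if $\HH^d(S\cap B(x,r))\simeq r^d$ for $x\in S$ and $r\le1$. Then $|B_1\cap\{\delta_E<\rho\}|\simeq\rho^{n-d}$ and $\ld=\ud=d$, and normalized restrictions of $\HH^d$ are Frostman measures. Let $f\in F^\tau_{pq}$ with $\tau>(n-d)/p$. On any relatively open part of a $d$-set,
\begin{equation}\label{aeqe}
\bar f=0\ \ \HH^d\text{-a.e.}\quad\Longleftrightarrow\quad\bar f=0\ \ \tau\text{-q.e.}
\end{equation}
The implication to the left follows from \eqref{trace}. For the other one, apply \eqref{trace} to $\psi(f-\bar f(x))_{x,r}$ and use Lemma \ref{local}(b). So our trace condition agrees with the one in \cite{IV1}. For $q=2$, \eqref{aeqe} is contained in \cite{HCH}.

\begin{definition}
The set $S$ is \emph{uniformly non-flat} if there is $\eps>0$ such that no set $S\cap B(x,r)$, with $x\in S$ and $r\le1$, lies within distance $\eps r$ of a hyperplane.
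\end{definition}

By compactness, this means that no member of $\overline\ZZ$ lies in a hyperplane. It is the geometric form of the local Markov inequality \cite[Chapter II]{JW}, and it is automatic if $\ld>n-1$.

\section{Hardy inequalities}

\subsection{Arbitrary closed sets}\label{s.general}

Let $\mathcal P$ be the space of polynomials of degree at most $[s]$, with the norm $\|P\|=\|P\|_{L^p(B_1)}$. We use the following version of the polynomial capacities of Maz'ya and Wannebo \cite{Ma,W2}, in which no derivatives are prescribed:
\[
\Cp(E;P)=\inf\{\|g\|^p_{F^s_{pq}}:\bar g=P\ \ s\text{-q.e.\ on }E\cap B_2\}.
\]
We call $(T,P)$ a \emph{null pair} if it is a limit of pairs $(E_i,P_i)\in\ZZ\times\mathcal P$ with $\|P_i\|=1$ and $\Cp(E_i;P_i)\to0$.

\begin{theorem}\label{general}
For every closed set $S$ the following are equivalent.
\begin{itemize}
\item[(a)] Inequality \eqref{hardy} holds for all $f\in F^s_{pq}$ with $\Tr_Sf=0$.
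\item[(b)] Uniformly in $E\in\ZZ$ and $P\in\mathcal P$ with $\|P\|=1$,
\[
\int_{B_1}\frac{|P|^p}{\delta_E^{sp}+\Cp(E;P)}\,dy\lesssim1.
\]
\item[(c)] Uniformly in all null pairs, $\int_{B_1}|P|^p/\delta_T^{sp}\,dy\lesssim1$.
\end{itemize}
If these conditions hold for one $q\in[1,\infty]$, then they hold for all such $q$.
\end{theorem}

In that case we say that $S$ \emph{admits the $(s,p)$-Hardy inequality}. For sets of capacity zero, (b) is the condition of Aikawa \cite{Ai} used in \cite{IV2}.

Two lemmas prepare the proof. For $E\in\ZZ$ and $P\in\mathcal P$, put
\[
a_i(R)=2^{isp}\int_{B_R\cap\{\delta_E<2^{-i}\}}|P|^p.
\]

\begin{lemma}\label{poly}
Assume \textup{(c)}. There is $C_0\ge1$ with the following property. For every $N$ there are $C_N$ and $M\ge N$ such that, for all $E$ and $P$,
\begin{align}
\sum_{i=1}^Na_i(1)&\le C_0\|P\|^p+C_N\Cp(E;P),\label{poly1}\\
\sum_{i=1}^Na_i(1)&\le C_0\|P\|^p+\frac1M\sum_{i=0}^{M-1}a_i(4).\label{poly2}
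\end{align}
\end{lemma}

\begin{proof}
The left side is at most $c\int_{B_1}|P|^p(\delta_E+2^{-N})^{-sp}$, with $c$ independent of $N$. Let $C_0=cC+1$, where $C$ is the bound in (c). Suppose that \eqref{poly1} fails with $C_N=k$ for a pair $(E_k,P_k)$ with $\|P_k\|=1$, $k=1,2,\dots$. The left sides are bounded, so a subsequence converges to a null pair. This pair violates (c), and \eqref{poly1} follows.

The function $g=M^{-1}\sum_{i=1}^M\psi(2\,\cdot)\zeta_i^EP$ is admissible for $\Cp(E;P)$. Since $|P|_i\lesssim\fint_{B(\cdot,2^{-i})}|P|$, inequalities \eqref{synthesis} and \eqref{dual} give
\[
\|g\|^p_{F^s_{p1}}\lesssim M^{-p}\int_{B_4}\Big(\sum_{i=0}^{M-1}2^{is}\chi_{\{\delta_E<2^{-i}\}}\Big)^p|P|^p\lesssim M^{-p}\sum_{i=0}^{M-1}a_i(4).
\]
As $p>1$, we obtain \eqref{poly2} for large $M$.
\end{proof}

\begin{lemma}\label{absorb}
Assume \textup{(c)}. There is $0<s_0<s$ such that the following holds for $\tau\in\{s_0,s\}$. If $f\in F^\tau_{p\infty}$ and the sequence
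\[
A_j=2^{j\tau p}\int_{\{\delta_S<2^{-j}\}}|f|^p,\qquad j\ge0,
\]
is bounded, then $\int|f|^p/\delta_S^{\tau p}\lesssim\|f\|^p_{F^\tau_{p\infty}}$.
\end{lemma}

\begin{proof}
Given $N$, take $M$ from Lemma \ref{poly} and then $s_0$ with $2^{M(s-s_0)p}\le2$. Inequality \eqref{poly2} remains true with $\tau$ in place of $s$ and $2/M$ in place of $1/M$.

Let $r=2^{-j}$ and let $X_j$ be a maximal $r/2$-separated subset of $S$. The balls $B(x,r)$, $x\in X_j$, cover $\{\delta_S<r/2\}$, and the balls $B(x,6r)$ have bounded overlap. Apply \eqref{poly2} to $E=S_{x,r}$, replace $P$ by $f_{x,r}$ in each term using the triangle inequality, and sum over $x\in X_j$. We get
\begin{equation}\label{scales}
\sum_{i=1}^NA_{j+i}\le C_1A_j+\frac{C_1}M\sum_{i=0}^{M-1}A_{j+i}+C_M\sum_{x\in X_j}e_j(x),
\end{equation}
where $e_j(x)=r^{-\tau p}\inf_{P\in\mathcal P}\int_{B(x,4r)}|f-P|^p$ and $C_1$ depends only on $n,p,C_0$. We now fix $N\ge2C_1+2$.

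Let $L\ge3$, and let $w$ be a majorant of $f$. Consider first those $x\in X_j$ for which $\delta_S<2^{-L}r$ on $B(x,4r)$. Taking $P=0$, we see that their terms $e_j(x)$ add up to at most $C2^{-L\tau p}A_{j+L}$. Fix $L$ so that $C_MC2^{-L\tau p}\le1$. For the remaining $x$ we have $B(x,r)\subset V_j(2^{-L})$, and Lemma \ref{local}(a) gives $e_j(x)\lesssim\int_{B(x,r)}w_j^p$. By Lemma \ref{regular}(c), the sum of these terms over all $j$ is $\lesssim\|w\|_p^p$.

Summing \eqref{scales} over $0\le j\le J$, we therefore obtain
\[
N\sum_{l=N}^JA_l\le(2C_1+1)\sum_{l=0}^{J+M+L}A_l+C\|w\|_p^p.
\]
Since $A_l\lesssim\|f\|_p^p$ for $l<N$, it follows that $\sum_{l\le J}A_l\lesssim\|f\|^p_{F^\tau_{p\infty}}+\sup_{l>J}A_l$. Hence $\sum A_l$ converges, and so the last supremum tends to zero as $J\to\infty$. Thus $\sum A_l\lesssim\|f\|^p_{F^\tau_{p\infty}}$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
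Assume (a). Let $\Cp(E;P)<\kappa\lesssim1$, and choose an admissible $g$ with $\|g\|^p_{F^s_{pq}}<\kappa$. Then $f=\psi_0(P-g)$ has zero trace on $E$, so
\[
\int_{B_1}\frac{|P|^p}{\delta_E^{sp}+\kappa}\lesssim\int\frac{|f|^p}{\delta_E^{sp}}+\frac{\|g\|_p^p}\kappa\lesssim1.
\]
This gives (b), and (b) implies (c) by Fatou's lemma.

Assume (c), and let $f\in F^s_{pq}$ have zero trace and majorant $w$. For $x\in X_j$ and $r=2^{-j}$, take $P$ and $g$ from Lemma \ref{local}(a). Since $\Tr_Sf=0$, the function $g$ is admissible for $\Cp(S_{x,r};P)$. Arguing as for \eqref{scales}, but with \eqref{poly1} and $\tau=s$, we get
\[
\sum_{i=1}^NA_{j+i}\le C_1A_j+C\|w\|_p^p.
\]
So for every $j$ there is $1\le i\le N$ with $A_{j+i}\le A_j/2+C\|w\|_p^p$. As $A_{j+1}\le2^{sp}A_j$, the whole sequence is bounded, and Lemma \ref{absorb} gives (a).

\smallskip
It remains to prove (a) for $q=\infty$, assuming it for $q=1$. Let $E\in\ZZ$, and take $v$ as in \eqref{trunc} for $A=E\cap B_{3/2}$. The function $\psi_0(1-v)$ vanishes near $E$, so Lemma \ref{absorb} applies to it after scaling. As in the proof of (b), this gives
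\begin{equation}\label{level0}
\int_{B_1}\frac{dy}{\delta_E^{\tau p}+C_{\tau,p}(E\cap B_{3/2})}\lesssim1,\qquad E\in\ZZ,\quad\tau\in\{s_0,s\}.
\end{equation}

Let $f\in F^s_{p\infty}$ have zero trace and majorant $w$. For a small $\eps$, let $D_j$ be the set of $x$ such that $\delta_S<\eps2^{-j}$ on $B(x,2^{-j}/\eps)$. We claim that
\begin{equation}\label{dense}
\fint_{B(x,5r)}|f|\lesssim r^sw_j(x),\qquad x\in D_j,\quad r=2^{-j}.
\end{equation}
Take $P$ and $g$ from Lemma \ref{local}(a). There is a ball $B\subset B_1$ of radius $\gtrsim1$ on which $|P|\gtrsim\|P\|$. If $\eps$ is small, then \eqref{level0}, applied to a magnification at a point of $S_{x,r}$ near the center of $B$, shows that $C_{s_0,p}(S_{x,r}\cap B)\gtrsim1$. Since $\bar g=P$ holds $s_0$-q.e.\ on this set, \eqref{weak} yields $\|P\|\lesssim\|g\|_{F^{s_0}_{p1}}\lesssim r^sw_j(x)$. This proves \eqref{dense}.

Put $\theta_j=1-\zeta_j^{D_j}$ and $u_j=\sum_{i\le j}\zeta_i^S\Delta_if$. Define $h_0=\theta_0u_0$ and
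\[
h_j=\theta_ju_j-\theta_{j-1}u_{j-1}=\theta_j\zeta_j^S\Delta_jf+(\theta_j-\theta_{j-1})u_{j-1},\qquad j\ge1.
\]
Near the support of $\theta_j-\theta_{j-1}$ we have $\delta_S<\eps2^{1-j}$, and so $u_{j-1}=\Phi_{j-1}f$ there. Thus \eqref{dense} gives $|h_j|_j\lesssim2^{-js}w_j$. Also, $h_j$ is supported in $\{\delta_S<2^{-j}\}$ and vanishes near $D_j\cap D_{j-1}$. Hence it is supported in $V_j(\eps)\cup V_{j-1}(\eps)$. By \eqref{synthesis} and Lemma \ref{regular}(c), the function $F=\sum h_j$ satisfies $\|F\|_{F^s_{p1}}\lesssim\|w\|_p$.

Almost everywhere on $S$ we have $F=\lim\theta_j\Phi_jf=0=f$. Off $S$ we have $F=\sum\zeta_j^S\Delta_jf$. Therefore $|f-F|\lesssim\delta_S^sw$ almost everywhere. Since $2^{-js}w_j\to0$ holds $s$-q.e., it follows that $\Tr_SF=0$. Inequality \eqref{hardy} for $F$ now gives \eqref{hardy} for $f$.
\end{proof}

\subsection{The geometric criterion}\label{s.main}

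Let $t>0$. A \emph{$t$-surface of size at most $\Lambda$} is a set $\Gamma$ which, after a rotation about the origin, is a graph $\{y_n=\varphi(y')\}$ with
\[
\Lip\varphi+\|\varphi\|_{B^{1+t-1/p}_{pp}(\R^{n-1})}\le\Lambda.
\]
For a set $A$, we thicken the part of $A$ missed by $\Gamma$ to
\[
A^\Gamma=\bigcup_{y\in A\setminus\Gamma}B(y,\delta_\Gamma(y)/2).
\]
For $E\in\ZZ$ and integers $1\le m<s$, define
\[
\kappa_0(E)=C_{s,p}(E\cap B_2),\qquad\kappa_m(E)=\inf_\Gamma C_{s-m,p}\big((E\cap B_2)^\Gamma\big),
\]
where $\Gamma$ ranges over the $(s-m)$-surfaces of size at most $1$. We can now state the main theorem.

\begin{theorem}\label{main}
If a closed set $S$ admits the $(s,p)$-Hardy inequality, then
\begin{equation}\label{criterion}
\sup_{E\in\ZZ}\int_{B_1}\frac{dy}{\delta_E^{(s-m)p}+\kappa_m(E)}<\infty\qquad\text{for all integers }0\le m<s.
\end{equation}
The converse holds whenever $\min\{\ud,n-1\}-\ld<p$. In particular, it holds for all $d$-sets, and for all closed sets if $p>n-1$.
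\end{theorem}

The proof rests on two constructions. The first makes a function out of a surface, and the second makes a surface out of a function.

\begin{proposition}\label{test}
Suppose that $S$ admits the $(s,p)$-Hardy inequality, where $s=t+m$, $t>0$ and $m\ge1$ is an integer. Then, for all $E\in\ZZ$ and all $t$-surfaces $\Gamma$ of size at most $\Lambda$,
\[
\int_{B_1}\frac{dy}{\delta_E^{tp}+C_{t,p}((E\cap B_{3/2})^\Gamma)}\le C_\Lambda.
\]
\end{proposition}

\begin{proof}
Constants may depend on $\Lambda$. We use coordinates in which $\Gamma$ is the graph of $\varphi$. Since $|\varphi|\lesssim1$, the set $A=(E\cap B_{3/2})^\Gamma$ lies in a fixed ball. Let $C_{t,p}(A)<\kappa\lesssim1$, and take $v\in F^t_{p2}$ as in \eqref{trunc}.

Choose $j_0$ with $|\varphi-\Phi_{j+j_0}\varphi|\le2^{-j-3}$ for all $j\ge0$. Put $\zeta_0=1$ and $\zeta_j=\zeta_j^\Gamma$ for $j\ge1$, and define
\[
H_j(y)=y_n-\Phi_{j+j_0}\varphi(y'),\quad F_j=\psi_0(1-\Phi_jv)H_j^m,\quad f=\sum_{j\ge0}(\zeta_j-\zeta_{j+1})F_j.
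\]
The functions $\zeta_j-\zeta_{j+1}$ form a non-negative partition of unity off $\Gamma$. On the support of the $j$th one we have $\delta_\Gamma\ge2^{-j-2}$, and hence
\begin{equation}\label{sign}
\tfrac12\le H_j(y)/(y_n-\varphi(y'))\le\tfrac32.
\end{equation}
So $f$ is continuous and vanishes on $\Gamma$. If $y\in E\cap B_{3/2}$ lies in that support, then $v=1$ on $B(y,2^{-j-3})$, so that $\Phi_jv(y)=1$. Thus $f=0$ everywhere on $E$.

Summation by parts gives $f=F_0+\sum_{j\ge1}\zeta_j(F_j-F_{j-1})$. On $\supp\zeta_j$ we have $|H_i|_j\lesssim2^{-j}$ and $|\Phi_iv|_j\lesssim1$ for $i=j-1,j$. Therefore
\[
2^{js}|\zeta_j(F_j-F_{j-1})|_j\lesssim2^{jt}|\Delta_jv|_j+2^{j(t+1)}|\Delta_{j+j_0}\varphi|_j(y')\,\chi_{\{\delta_\Gamma<2^{-j}\}}.
\]
The set $\{\delta_\Gamma<2^{-j}\}$ has vertical width $\lesssim2^{-j}$. By \eqref{analysis} and \eqref{synthesis},
\[
\|f\|^p_{F^s_{p\infty}}\lesssim1+\|v\|^p_{F^t_{p\infty}}+\sum_j2^{j(t+1-1/p)p}\big\||\Delta_{j+j_0}\varphi|_j\big\|^p_{L^p(\R^{n-1})}\lesssim1.
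\]

The set $U=\{\sup_j|\Phi_jv|>1/2\}$ has measure $\lesssim\|v\|_p^p\lesssim\kappa$. By \eqref{sign}, $|f|\gtrsim\delta_\Gamma^m$ on $B_1\setminus U$. Hence, for $Y=\{y\in B_1:\delta_\Gamma(y)>c\,\delta_E(y)\}$,
\[
\int_Y\frac{dy}{\delta_E^{tp}+\kappa}\lesssim\int\frac{|f|^p}{\delta_E^{sp}}+\frac{|U|}\kappa\lesssim1.
\]
Since $\Gamma$ is a Lipschitz graph, we can fix $c$ so small that $Y$ fills a fixed proportion of each ball $B(y,\delta_E(y)/2)$ with $y\in B_1\setminus E$. The integrand is essentially constant on these balls, and a subfamily of bounded overlap covers $B_1\setminus E$. Finally, $E\cap B_1\setminus Y\subset\Gamma$ is a null set. So $Y$ may be replaced by $B_1$.
\end{proof}

The second construction is a stopping time form of Lipschitz truncation.

\begin{proposition}\label{graph}
Let $0<t\le s-1$ and let $S$ be $(t+1)$-thick. There is $c_0>0$ with the following property. Suppose that $E\in\ZZ$, $|\xi|=1$, $g_0\in C_0^\infty(B_6)$, $\|g_0\|_{C^K}\le c_0$, $\|g\|_{F^{t+1}_{p\infty}}\le c_0$, and
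\[
\xi\cdot y=g_0(y)+\bar g(y)\qquad\text{for $(t+1)$-q.e.\ }y\in E\cap B_4.
\]
Then $C_{t,p}((E\cap B_2)^\Gamma)\lesssim\|g\|^p_{F^{t+1}_{p\infty}}$ for some $t$-surface $\Gamma$ of size at most $1$.
\end{proposition}

\begin{proof}
We may assume that $\xi=e_n$. Let $w$ be a majorant of $g$, and put
\[
b_j=2^{-jt}w_j,\qquad\Sigma_j=b_0+\dots+b_j,\qquad\theta_j=\zeta_j^{\{\Sigma_j\le c_1\}},
\]
where $c_1>0$ is small. Then $|\Delta_jg|_j\le2^{-j}b_j$, and $\Sigma_j\lesssim c_1$ on $\supp\theta_j$. Define
\[
h_j=g_0+\sum_{i=0}^j\theta_i\Delta_ig\quad(j\ge-1),\qquad h=\lim_jh_j.
\]
At any point $y$, the sum of the $b_i(y)$ with $y\in\supp\theta_i$ is $\lesssim c_1$. Hence
\[
|h-h_j|\lesssim c_12^{-j},\qquad|\nabla^kh_j|\lesssim(c_0+c_1)2^{j(k-1)}\quad(1\le k\le K).
\]
If $c_0$ and $c_1$ are small, then $|h|\le1$ and $\Lip h_j\le1/4$. We fix such a $c_1$. The equations $y_n=h_j(y)$ and $y_n=h(y)$ define the graphs of functions $\varphi_j$ and $\varphi$, with $\Lip\varphi\le1/3$ and $|\varphi-\varphi_j|\lesssim2^{-j}$. Let $\Gamma$ be the graph of $\varphi$.

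We first estimate the size of $\Gamma$. For $j\ge0$ and $0\le\lambda\le1$, let $\varphi^\lambda$ be the implicit function belonging to $h^\lambda=h_{j-1}+\lambda\theta_j\Delta_jg$. Then $|\varphi^\lambda-\varphi|\lesssim2^{-j}$, $|\nabla^k\varphi^\lambda|\lesssim2^{j(k-1)}$ for $1\le k\le K$, and
\[
\partial_\lambda\varphi^\lambda(y')=\frac{\theta_j\Delta_jg}{1-\partial_nh^\lambda}\big(y',\varphi^\lambda(y')\big).
\]
Differentiating in $y'$ and integrating in $\lambda$, we get
\[
2^{-jk}|\nabla^k(\varphi_j-\varphi_{j-1})(y')|\lesssim2^{-j(t+1)}w_j(y',\varphi(y')),\qquad0\le k\le K-1.
\]
Now \eqref{synthesis} in $\R^{n-1}$, with $K-1$ in place of $K$, and the regularity of $w$ give
\begin{align*}
\|\varphi-\varphi_{-1}\|^p_{B^{1+t-1/p}_{pp}}&\lesssim\sum_j2^{-j}\int_{\R^{n-1}}w_j(y',\varphi(y'))^p\,dy'\\
&\lesssim\sum_j\int_{\{2^{-j-1}<y_n-\varphi(y')<2^{-j}\}}w^p\le\|w\|_p^p.
\end{align*}
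The function $\varphi_{-1}$ is supported in a fixed ball and has $C^K$-norm $\lesssim c_0$. So $\Gamma$ has size at most $1$ if $c_0$ is small.

To finish, we show that $G_t*w\gtrsim1$ on $(E\cap B_2)^\Gamma$. Let $y\in E\cap B_2\setminus\Gamma$ and $\rho=\delta_\Gamma(y)\le3$, and choose $J$ with $\rho/8<2^{-J}\le\rho/4$. Since $G_t*w\gtrsim\Sigma_J(y)$ on $B(y,\rho/2)$, it suffices to prove that $\Sigma_J(y)\gtrsim1$. This is clear if $\Sigma_J>c_1$ somewhere in $\overline B(y,2^{-J})$.

Otherwise $\theta_j=1$ on this ball for all $j\le J$. Let $\nu$ be a Frostman measure on $E\cap\overline B(y,2^{-J})$ for $\tau=t+1$. For $\nu$-a.e.\ $z$ we have $z_n=g_0(z)+\sum\Delta_jg(z)$, and so
\[
\rho\lesssim\delta_\Gamma(z)\lesssim|z_n-h(z)|\le\sum_{j>J}|\Delta_jg(z)|\le\sum_{j>J}2^{-j(t+1)}w_j(z).
\]
Integrating and using \eqref{frostman}, we obtain $\rho\lesssim2^{-J}b_J(y)$. Thus $\Sigma_J(y)\ge b_J(y)\gtrsim1$.
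\end{proof}

The next lemma is where the vanishing of a function is passed on to its derivatives.

\begin{lemma}\label{jets}
Let $m\ge1$, let $S$ be $(s-m+1)$-thick, and suppose that $\inf_\ZZ\kappa_l>0$ for $1\le l<m$. Then every null pair satisfies $\partial^\gamma P=0$ on $T\cap B_2$ for $|\gamma|<m$. If $S$ is a $d$-set and $m\ge2$, the assumption on $\kappa_l$ is needed only for $l=m-1$.
\end{lemma}

\begin{proof}
Let $1\le l<m$, $t=s-l$, $E\in\ZZ$ and $g\in F^{t+1}_{p\infty}$. We claim that, on $E\cap B_2$,
\begin{equation}\label{step}
\bar g=0\ \ (t+1)\text{-q.e.}\quad\Longrightarrow\quad\overline{\nabla g}=0\ \ t\text{-q.e.}
\end{equation}
By Lemma \ref{local}(b), for $t$-q.e.\ $x\in E\cap B_2$ the functions
\[
y\mapsto\psi(y)\big(\overline{\nabla g}(x)\cdot y-r^{-1}g(x+ry)\big)
\]
tend to zero in $F^{t+1}_{p\infty}$ as $r=2^{-J}\to0$. For small $r$ they equal $\overline{\nabla g}(x)\cdot y$ at $(t+1)$-q.e.\ point of $E_{x,r}\cap B_4$. If $\overline{\nabla g}(x)\ne0$, then Proposition \ref{graph} gives $\kappa_l(E_{x,r})\to0$, contrary to the assumption. This proves \eqref{step}.

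Let $(E_i,P_i)\to(T,P)$, and let $g_i\to0$ in $F^s_{p\infty}$ with $\bar g_i=P_i$ $s$-q.e.\ on $E_i\cap B_2$. Apply \eqref{step} successively to $\psi P_i-g_i$ and its derivatives. This gives
\begin{equation}\label{alljets}
\overline{\partial^\gamma g_i}=\partial^\gamma P_i\quad(s-|\gamma|)\text{-q.e.\ on }E_i\cap B_2,\qquad|\gamma|<m.
\end{equation}
For a $d$-set, \eqref{aeqe} allows us to use \eqref{step} with $l=m-1$ at every stage.

Let $z\in T\cap B_2$, and choose $z_i\in E_i$ with $z_i\to z$. By \eqref{trace} and \eqref{alljets}, the minimum of $|\partial^\gamma P_i|$ on $\overline B(z_i,2^{-J})$ tends to zero for each large $J$. Hence $\partial^\gamma P(z)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Necessity follows from \eqref{level0} and Proposition \ref{test}. For sufficiency we verify condition (c) of Theorem \ref{general}.

Let $m\ge0$ be the least integer with $n-(s-m)p\ge\ld$, and put $t=s-m$. The assumption on the dimensions gives
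\begin{equation}\label{gap}
(t-1)p\le n-\ld-p<\max\{1,n-\ud\}.
\end{equation}
Let $(T,P)$ be a null pair, with $E_i,P_i,g_i$ as in the preceding proof, and write $\delta=\delta_T$. By \eqref{blow} and \eqref{criterion}, $\inf\kappa_l>0$ for $1\le l<m$. So \eqref{alljets} holds, and the derivatives of $P$ of order less than $m$ vanish on $T\cap B_2$. In particular $\nabla^mP\not\equiv0$.

Let $\rho(y)$ be the supremum of the radii $r\le1$ with
\[
\sup_{B(y,r)}|\nabla^mP|\le2\inf_{B(y,r)}|\nabla^mP|,
\]
and let $\rho(y)=0$ if there are none. Then $\rho$ is $1$-Lipschitz, and on $B_2$
\begin{equation}\label{rho}
\rho^k|\nabla^{m+k}P|\lesssim|\nabla^mP|\lesssim\rho,\qquad|B_2\cap\{\rho<r\}|\lesssim r.
\end{equation}
The first inequality holds because norms on polynomials of bounded degree are equivalent. The second holds because $\nabla^mP$ is bounded and Lipschitz on $B_3$. For the third, let $\rho(y)<r\le1$ and $\nabla^mP(y)\ne0$. By Taylor's formula, $|\nabla^mP(y)|\lesssim r^k|\nabla^{m+k}P(y)|$ for some $k\ge1$. So there are a derivative $H=\partial^\gamma P$ and an index $i$ with $|H(y)|\lesssim r|\partial_iH(y)|$ and $\partial_iH(y)\neq0$. On each line parallel to $e_i$, such points lie within $O(r)$ of a complex zero of the restriction of $H$. Fubini's theorem completes the proof of \eqref{rho}.

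Since $0\in T$, the points of $T$ nearest to any $y\in B_1$ lie in $B_2$. Taylor's formula and \eqref{rho} give $|P|\lesssim\delta^m(\rho+\delta)$ on $B_1$. If $t\le0$, this proves (c). So let $t>0$. We must show that
\begin{equation}\label{goal}
\int_{B_1}(\rho+\delta)^p\delta^{-tp}\,dy\lesssim1.
\end{equation}

We claim that, for a small constant $0<c<1/8$,
\begin{equation}\label{aikawa}
\int_{B(z,r)}\delta^{-tp}\,dy\lesssim r^{n-tp}\qquad\text{if }z\in T\cap B_{3/2},\quad r=c\rho(z)>0.
\end{equation}
Choose $z_i\in E_i$ with $z_i\to z$, and put $E_i'=(E_i)_{z_i,r}$. By \eqref{criterion} and Fatou's lemma, it suffices to show that $\kappa_m(E_i')\to0$.

If $m=0$, then for large $i$ we have $|\bar g_i|\ge|P(z)|/3>0$ at $s$-q.e.\ point of $E_i\cap B(z_i,2r)$. So \eqref{weak} applies.

If $m\ge1$, choose $|\gamma|=m-1$ such that $R=\partial^\gamma P$ satisfies $|\nabla R(z)|\simeq|\nabla^mP(z)|$. Put $\xi=\nabla R(z)/|\nabla R(z)|$ and $\lambda=r|\nabla R(z)|$. By \eqref{alljets}, for large $i$ and $(t+1)$-q.e.\ $y\in E_i'\cap B_4$,
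\[
\xi\cdot y=\psi(y)\big(\xi\cdot y-\lambda^{-1}\partial^\gamma P_i(z_i+ry)\big)+\lambda^{-1}\overline{\partial^\gamma g_i}(z_i+ry).
\]
Since $R(z)=0$, \eqref{rho} shows that the first term on the right has $C^K$-norm $O(c)+o(1)$. The second term tends to zero in $F^{t+1}_{p\infty}$. As $S$ is $(t+1)$-thick, Proposition \ref{graph} gives $\kappa_m(E_i')\to0$ if $c$ is small. This proves \eqref{aikawa}.

Each $y\in B_1$ with $\delta(y)<c\rho(y)/10$ lies in a ball $B(z,r/5)$ with $z,r$ as in \eqref{aikawa}. Select disjoint balls of this kind such that the balls $B(z,r)$ cover all these $y$. On $B(z,r)$ we have $\rho+\delta\simeq r$, and at the other points of $B_1$ we have $\rho+\delta\simeq\delta$. Hence \eqref{aikawa} gives
\[
\int_{B_1}(\rho+\delta)^p\delta^{-tp}\,dy\lesssim\int_{B_2}(\rho+\delta)^{-(t-1)p}\,dy.
\]
If $(t-1)p<1$, the last integral is bounded by \eqref{rho}. If $(t-1)p<n-\ud$, it is bounded by the definition of $\ud$. In view of \eqref{gap}, this proves \eqref{goal}.
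\end{proof}

\subsection{The whole range $s>(n-d)/p$}\label{s.range}

We now determine all closed sets for which the conclusion of the main theorem of \cite{IV1} is true.

\begin{theorem}\label{range}
Let $0\le d\le n$. A closed set $S$ admits the $(s,p)$-Hardy inequality for every $s>(n-d)/p$ if and only if $S$ is uniformly non-flat and $\ld\ge d$.
\end{theorem}

Both conditions hold for $d$-sets with $d>n-1$. Necessity comes from the next lemma. Its proof adapts two known ideas: the lower dimension is attained by a limit of magnifications \cite{FHKY}, and Aikawa's condition improves itself \cite{KZ}.

\begin{lemma}\label{critical}
Let either $m=0$ and $\mathcal F=\overline\ZZ$, or let $m\ge1$ be an integer and $\mathcal F$ the family of those members of $\overline\ZZ$ that lie in a hyperplane. Suppose that $\mathcal F\ne\emptyset$ and $a=\ld(\mathcal F)<n$. Then $S$ does not admit the $(s,p)$-Hardy inequality for $s=m+(n-a)/p$.
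\end{lemma}

\begin{proof}
The family $\mathcal F$ is compact and closed under magnification. We claim that some $T\in\mathcal F$ has the following property: for every $\rho\le1/4$, each subset of $T\cap B_{1/2}$ with mutual distances greater than $2\rho$ has at most $\rho^{-a}$ points.

Suppose not. By compactness there are $a'>a$ and $\rho_0>0$ such that every $T\in\mathcal F$ has such a subset with at least $\rho^{-a'}$ points, for some $\rho\in[\rho_0,1/4]$. The closed balls of radius $\rho$ about these points are disjoint and lie in $B_1$. Repeat the construction inside each ball, and split the mass equally at every step. This yields a probability measure on $T\cap\overline B_1$ that gives mass at most $r^{a'}$ to each constructed ball of radius $r$. For $r<1$, the maximal constructed balls of radius at most $r$ are disjoint and have radii at least $\rho_0r$. So every ball of radius $r$ has mass $\lesssim r^{a'}$, contradicting $a=\ld(\mathcal F)$.

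For $T$ as in the claim, $\HH^a(T\cap B_{1/2})<\infty$. Thus $C_{t,p}(T\cap B_{1/2})=0$ with $t=(n-a)/p$. Suppose that the Hardy inequality holds. Let $z\in T$ and $B(z,2r)\subset B_{1/2}$, and choose $E_i\in\ZZ$ with $E_i\to T_{z,r}$. Any neighborhood of $T_{z,r}\cap\overline B_{3/2}$ contains $E_i\cap B_{3/2}$ for large $i$. If $m\ge1$, the same is true of $(E_i\cap B_{3/2})^\Gamma$, where $\Gamma$ is a hyperplane containing $T_{z,r}$. So the capacities of these sets tend to zero. By \eqref{level0} or Proposition \ref{test}, and Fatou's lemma,
\begin{equation}\label{thin}
\int_{B(z,r)}\delta_T^{a-n}\,dy\lesssim r^a.
\end{equation}
This is impossible if $a=0$.

Let $a>0$, $z\in T\cap B_{1/10}$ and $r\le1/20$. Let $N_j$ be the cardinality of a maximal $2^{-j}r$-separated subset of $T\cap B(z,r)$. Inequality \eqref{thin} for $B(z,2r)$ gives $\sum_{j\ge1}2^{-ja}N_j\le C$. Hence $2^{-ja}N_j\le1/2$ for some $1\le j\le2C+1$. It follows that there is $0<a''<a$, independent of $z$ and $r$, such that $T\cap B(z,r)$ can be covered by balls centered in that set, with radii $r_k\le r/2$ and $\sum r_k^{a''}\le\frac34r^{a''}$. Iterating, we get $\HH^{a''}(T\cap B_{1/20})=0$. This contradicts $\ld(\mathcal F)=a$.
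\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
If $\ld<d$, apply Lemma \ref{critical} with $m=0$. If $S$ is not uniformly non-flat, apply it with a large $m$. In both cases the inequality fails for some $s>(n-d)/p$.

Conversely, let $S$ be uniformly non-flat and $s$-thick. By Theorem \ref{general}, it suffices to show that there are no null pairs. If $(T,P)$ were one, then $P=0$ on $T\cap B_2$ by Lemma \ref{jets} with $m=1$. Among the non-zero polynomials $\partial^\gamma P$ that vanish on $T\cap B_2$, choose one, $R$, with $|\gamma|$ maximal. Then $\nabla R(z)\ne0$ for some $z\in T\cap B_2$. Any limit of the sets $T_{z,r}$ as $r\to0$ lies in a hyperplane, which is a contradiction.
\end{proof}

\subsection{The case of $d$-sets}\label{s.dsets}

\begin{theorem}\label{dsets}
Let $S$ be a $d$-set with $0<d<n$, and put $\sigma=s-(n-d)/p$. Then $S$ admits the $(s,p)$-Hardy inequality if and only if one of the following holds.
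\begin{itemize}
\item[(i)] $\sigma<1$ and $\sigma\ne0$.
\item[(ii)] $\sigma\in\{1,2,\dots\}$ and $S$ is uniformly non-flat.
\item[(iii)] $\sigma>1$ is not an integer and, with $t=s-[\sigma]$,
\[
C_{t,p}(E\cap B_2\setminus\Gamma)\gtrsim1
\]
for all $E\in\ZZ$ and all $t$-surfaces $\Gamma$ of size at most $1$.
\end{itemize}
If $tp>n$, the condition in \textup{(iii)} means that no non-empty relatively open part of $S$ lies in a Lipschitz graph of class $B^{1+t-1/p}_{pp}$.
\end{theorem}

Thus, for $\sigma\ge1$, only the fractional part of $\sigma$ matters. The case $\sigma<0$ is due to \cite{IV2} for compact sets.

\begin{proof}
Let $\sigma<1$. The conditions \eqref{criterion} with $(s-m)p<n-d$ hold automatically. This covers all $m\ge1$, and also $m=0$ if $\sigma<0$. If $\sigma>0$, then $\kappa_0\gtrsim1$ by \eqref{trace}. If $\sigma=0$, then $\kappa_0=0$ and the integral diverges. So Theorem \ref{main} gives (i).

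For (ii), use Theorem \ref{range} and Lemma \ref{critical}, noting that $\ld(\mathcal F)=d$ for every non-empty $\mathcal F\subset\overline\ZZ$.

Assume the condition in (iii). Then $\inf\kappa_{[\sigma]}>0$, and Lemma \ref{jets} applies with $m=[\sigma]+1$. So $|P|\lesssim\delta_T^m$ on $B_1$ for every null pair. Since $(s-m)p<n-d$, condition (c) of Theorem \ref{general} holds.

Conversely, let $\sigma$ and $t$ be as in (iii), and assume the Hardy inequality. Proposition \ref{test} and \eqref{blow} give $C_{t,p}((E\cap B_{3/2})^\Gamma)\gtrsim1$. Let $w$ be regular with $G_t*w\ge1$ on $E\cap B_2\setminus\Gamma$. Given $y\in E\cap B_{3/2}\setminus\Gamma$, choose $2^{-J}\simeq\delta_\Gamma(y)$ with $\overline B(y,2^{-J})\subset B_2\setminus\Gamma$. By \eqref{frostman}, $1\lesssim\sum_{j\le J}2^{-jt}w_j(y)$, and so $G_t*w\gtrsim1$ on $B(y,\delta_\Gamma(y)/2)$. Hence $\|w\|_p\gtrsim1$, which is the condition in (iii).

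Finally, let $tp>n$. Points have positive capacity, so if the condition fails, then some $E\cap B_2$ lies in a $t$-surface. Conversely, suppose that a relatively open part of $S$ lies in a graph of the stated class. After magnifying and cutting off, some $E\cap B_2$ lies in a $t$-surface of finite size. Since $\int_{B_1}\delta_E^{-tp}=\infty$, Proposition \ref{test} shows that the Hardy inequality fails.
\end{proof}

\section{Examples and an extension problem}\label{s.appl}

\subsection{Two examples}

The first example uses a lacunary series, as do those of Filonov and Costabel. The case $s=p=2$, $\alpha=1/2$ corresponds to the one in \cite{Fi}.

\begin{example}
Let $0<\alpha<1$, let $b$ be a large even integer, and put
\[
W(x)=\sum_{i\ge0}b^{-i(1+\alpha)}\cos(\pi b^ix),\qquad S=\{y\in\R^n:y_n=W(y_1)\}.
\]
Then $W\in C^{1,\alpha}$ and $S$ is an $(n-1)$-set. Let $\sigma=s-1/p\ge1$ and $\theta=\sigma-[\sigma]$. We claim that $S$ admits the $(s,p)$-Hardy inequality if and only if $\theta\ge\alpha$.

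Put $t=\theta+1/p$. If $\theta<\alpha$, then each $E\cap B_2$ lies in a $t$-surface. As $tp\ge1$, the inequality fails by Proposition \ref{test}.

Let $\theta\ge\alpha$. By Theorem \ref{dsets} and \eqref{trace}, it suffices to show that $\HH^{n-1}(S\cap\Gamma)=0$ for every Lipschitz graph $\Gamma$ of class $B^{1+\theta}_{pp}$. By \eqref{norm} with $K=2$, at almost every point the function defining $\Gamma$ is approximated in the mean by affine functions, on balls of radius $r$, with error $o(r^{1+\theta})$. Suppose that such a point $x$ is a density point of $S\cap\Gamma$ relative to $S$. Then all of $S\cap B(x,r)$, apart from a set of measure $o(r^{n-1})$, lies within $o(r^{1+\alpha})$ of a hyperplane.

These hyperplanes tend to the tangent plane of $S$ at $x$, so they are graphs of affine functions $L_r$ with bounded slopes. Regarding $W$ as a function on $\R^{n-1}$, we see that $r^{-1-\alpha}(W-L_r)(x'+r\,\cdot)\to0$ in measure on a fixed ball. The gradients of these functions have bounded $C^\alpha$ seminorms, so the convergence is uniform. But for $h=b^{-k}$ and $z\in h\mathbb Z$,
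\[
|W(z+h)-2W(z)+W(z-h)|\ge\Big(4-\pi^2\sum_{l\ge1}b^{-l(1-\alpha)}\Big)h^{1+\alpha}\ge h^{1+\alpha}.
\]
This is a contradiction, and the claim follows.

So the set of admissible $s$ need not be open. Moreover, all limits of $S_{x,r}$ as $r\to0$ are hyperplanes, and hence such limits alone cannot decide whether \eqref{hardy} holds.
\end{example}

\begin{example}\label{cone}
Let $n\ge4$ and $1<p<n-2$. Put $V=\{y_1y_2=0\}$ and $L=\{y_1=y_2=0\}$. For a small $\eps$, let $X$ be a maximal subset of $V\setminus L$ in which distinct points satisfy $|y-z|\ge\eps\max\{\delta_L(y),\delta_L(z)\}$. The closed set $S=L\cup X$ has $\ld=0$ and $\ud=n-2$. Choose $s$ with
\[
\max\{n-p,\,p+2\}<(s-1)p<n.
\]
The function $y_1y_2\psi$ vanishes on $S$. It violates \eqref{hardy}, because $\delta_S\le\delta_L$ and $(s-2)p>2$.

Nevertheless \eqref{criterion} holds. For $m=0$ this is clear, as $sp>n$. Let $m\ge1$, $E=S_{x,r}$ and $L'=L_{x,r}$. If $L'$ misses $B_{3/2}$, then $E\cap B_{5/4}$ has a bounded number of points, and the integral is bounded because $(s-m)p<n$. Otherwise take $z\in L'\cap B_{3/2}$, and let $\Gamma$ be a $1$-Lipschitz graph in the direction of a unit vector $\xi$. The points
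\[
z+\tfrac14(\xi_1,0,\xi_3,\dots,\xi_n)\qquad\text{and}\qquad z-\tfrac14(0,\xi_2,0,\dots,0)
\]
differ by $\xi/4$, and both lie within $\eps$ of $E$. So some point of $E\cap B_2$ has distance $\gtrsim1$ from $\Gamma$, and $\kappa_m(E)\gtrsim1$.

Since $p$ can be arbitrarily close to $n-2$, the bound $p$ in Theorem \ref{main} cannot be replaced by $p+c$ for any $c>0$. We have not decided the case $\min\{\ud,n-1\}-\ld=p$. Theorem \ref{general} applies in all cases.
\end{example}

\subsection{Extension by zero}

Let $\Omega$ be a domain with porous boundary, and let $q<\infty$. By \cite[Proposition 4.1]{IV1},
\[
\|f\chi_\Omega\|_{F^s_{pq}}\lesssim\|f\|_{F^s_{pq}}+\|f/\delta_{\partial\Omega}^s\|_{L^p(\Omega)}.
\]
This extends the multiplier theorem of \cite{IV1} to all porous boundaries covered by our criteria. Under a measure density assumption, the criteria are also necessary.

\begin{corollary}
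Let $\Omega$ and $q$ be as above. If $\partial\Omega$ admits the $(s,p)$-Hardy inequality, then
\[
\|f\chi_\Omega\|_{F^s_{pq}}\lesssim\|f\|_{F^s_{pq}}\qquad\text{whenever }\Tr_{\partial\Omega}f=0.
\]
The converse holds if $\overline\Omega$ and $\R^n\setminus\Omega$ are $n$-sets.
\end{corollary}

\begin{proof}
Only the converse needs proof. Let $\Tr_{\partial\Omega}f=0$. Then $s$-q.e.\ point of $\partial\Omega$ is a Lebesgue point of $f$ with value zero. Hence $f\chi_\Omega$ has zero trace on $\R^n\setminus\Omega$, and $f-f\chi_\Omega$ has zero trace on $\overline\Omega$. Apply Theorem \ref{range} with $d=n$ to these two sets, and add the resulting inequalities.
\end{proof}

\end{document}
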